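\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the Hartree system]{A short proof of global
existence and uniqueness for the time-dependent Hartree approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles, Fermanian Kammerer and Lasser proved that the time-dependent
Hartree system has a unique global solution for a class of unbounded
couplings which may be as large as the external potentials. We give a
short proof of their theorem in its full generality. A spectral
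truncation turns the system into an ordinary differential equation which
conserves the masses and the energy, and is therefore global from the
start. One $L^2$ inequality then gives both existence and uniqueness. The
proof uses no linear theory for time-dependent Hamiltonians and no
continuation argument for the Hartree system.
\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum system with two groups of variables, $x\in\R^{d_1}$ and
$y\in\R^{d_2}$, governed by
\[
 i\partial_t\psi=\bigl(H_x+H_y+w(x,y)\bigr)\psi,\qquad
 H_x=-\tfrac12\Delta_x+V_1(x),\quad H_y=-\tfrac12\Delta_y+V_2(y),
\]
with real potentials $V_1,V_2,w$. The Hartree approximation replaces $\psi$
by a product $u(t,x)v(t,y)$. Up to a phase, the Dirac--Frenkel principle
\cite{Lubich} leads to the system
\begin{equation}\label{eq:system}
\begin{cases}
 i\partial_t u=H_xu+W_vu,& u(0)=u_0,\\
 i\partial_t v=H_yv+W_uv,& v(0)=v_0,
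\end{cases}
\end{equation}
where $\|u_0\|_{L^2}=\|v_0\|_{L^2}=1$ and
\[
 W_v(x)=\int_{\R^{d_2}}w(x,y)|v(y)|^2dy,\qquad
 W_u(y)=\int_{\R^{d_1}}w(x,y)|u(x)|^2dx .
\]

Related Cauchy problems were solved in \cite{CLB} for Coulomb interactions
with classical nuclei, and in \cite{JSZ} for couplings in the Schwartz
class. Carles, Fermanian Kammerer and Lasser \cite{CFL} treated couplings
such as $w=\chi(x)y^2$ with $V_2$ harmonic, for which $W_u$ grows as fast as
$V_2$. Their proof is the only one we know. It iterates linear
Schr\"odinger equations with unbounded time-dependent potentials, bounds
the iterates on a short time interval, shows that they contract in $L^2$
on a shorter one, and takes a weak limit. Uniqueness, the conservation
laws and the extension to all times are then established in turn.

The iterates do not conserve the energy, which is why that construction is
local in time. We use an approximation that does conserve it, obtained by
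projecting \eqref{eq:system} on the spectral subspaces $\{H_x\le N\}$ and
$\{H_y\le N\}$. The proof has three steps.
\begin{enumerate}
\item The projected system is an ordinary differential equation. Its
solutions are global, with bounds independent of $N$ on every bounded time
interval.
\item One $L^2$ inequality compares the solutions at two levels
$N\le N'\le\infty$. It gives convergence when $N'<\infty$, and uniqueness
when $N'=\infty$.
\item The convergence is strong in the energy space, so the equation and
the conservation laws pass to the limit together.
\end{enumerate}

The tools are classical. The projection is the Faedo--Galerkin method. For
nonlinear Schr\"odinger equations, energy-preserving approximations are
used in \cite[Chapter~3]{Caz}, and spectral projections for instance in
\cite{BHW}. For linear equations, and a reference operator with compact
resolvent, Magnot \cite{Mag} combines spectral projections with commutator
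bounds to obtain a Cauchy sequence. Bounding a high norm and converging in
a low one is standard for hyperbolic systems \cite{Majda}. The coercivity
of the energy, a commutator bound like Lemma~\ref{lem:comm}, and the
splitting of the difference of two nonlinear terms already appear in
\cite{CFL}; we prove what we need of them. Lemma~\ref{lem:rel} adapts a
device from the proof of Nelson's commutator theorem \cite[\S X.5]{RS}.

\subsection{Outline}
The assumptions and the theorem are stated in Section~\ref{sec:result}.
Sections~\ref{sec:bounds}, \ref{sec:conv} and~\ref{sec:limit} carry out the
three steps. Appendix~\ref{sec:sep} contains an example, which is not used
in the proof.

\subsection{Notations}
We write $\|\cdot\|$ for every $L^2$ norm. The bracket $\ip{\cdot}{\cdot}$
is the $L^2$ inner product, antilinear on the left, or the duality that
extends it. The constant in $a\lesssim b$ depends only on
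$V_1,V_2,w,\alpha,\beta$.

\section{Main result}\label{sec:result}

\subsection{Functional setting}
Let $A=-\frac12\Delta+V$ on $\R^d$, with $V$ smooth and $V\ge1$. For
$k\in\Z$, set $\|f\|_k=\|A^{k/2}f\|$. For $k\ge0$, let $\cH^k$ be the domain
of $A^{k/2}$, and let $\cH^{-k}$ be its dual. We quote two general facts.
\begin{itemize}
\item[(D)] Every positive integer power of $A$ is essentially self-adjoint
on $C_0^\infty(\R^d)$ \cite{Chernoff}. Hence $C_0^\infty(\R^d)$ is dense in
every $\cH^k$.
\item[(I)] A linear map which is bounded from $\cH^1$ to $\cH^{-1}$ and
from $\cH^3$ to $\cH^1$ is bounded from $\cH^2$ to $L^2$ (interpolation,
\cite[Chapter~1, Theorem~5.1]{LM}).
\end{itemize}
The norms $\|\cdot\|_k$ increase with $k$, and
\begin{equation}\label{eq:elem}
 \|V^{1/2}f\|\le\|f\|_1,\qquad \|f\|_1^2\le\|f\|\,\|f\|_2 .
\end{equation}
We denote by $\cH_x^k$ and $\cH_y^k$ the spaces attached to $H_x$ and
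$H_y$. Pairs $\Phi=(u,v)$ are measured in $Y^k=\cH_x^k\times\cH_y^k$, with
$\|\Phi\|_k^2=\|u\|_k^2+\|v\|_k^2$. Finally,
$X_T^{\alpha,\beta}=L^\infty([0,T];\cH_x^\alpha\times\cH_y^\beta)$.

\subsection{Main assumptions}
The potentials $V_1,V_2,w$ are smooth and real-valued, and they satisfy the
hypotheses of \cite{CFL}:
\begin{itemize}
\item[\textbf{(H1)}] $V_1\ge1$ and $V_2\ge1$.
\item[\textbf{(H2)}] $|w(x,y)|\le c_0\bigl(V_1(x)+V_2(y)+C_0\bigr)$ for some
$0<c_0<1$ and $C_0>0$.
\item[\textbf{(H3)}] There is $c>0$ such that, for $1\le k\le\alpha$,
$f_1,f_2\in C_0^\infty(\R^{d_1})$ and almost every $y$,
\begin{multline*}
 |\ip{H_x^{k-1}[w(\cdot,y),H_x]f_1}{f_2}|
 +|\ip{[w(\cdot,y),H_x]H_x^{k-1}f_1}{f_2}|\\
 \le c\,(1+V_2(y))\|f_1\|_k\|f_2\|_k .
\end{multline*}
The same holds for $1\le k\le\beta$ when $(x,H_x,V_1)$ and $(y,H_y,V_2)$
are exchanged.
\end{itemize}
In \cite{CFL}, the norms are equivalent to ours, and (H3) is required for
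all Schwartz functions. Both sides of the inequality in (H3) are continuous
in $y$, so it holds for every $y$. The assumptions are symmetric, and we
write the estimates for the $x$-component only.

\subsection{Main result and comments}
The energy of $\Phi=(u,v)\in Y^1$ is
\[
 E(\Phi)=\|u\|_1^2+\|v\|_1^2+\iint w(x,y)|u(x)|^2|v(y)|^2\,dx\,dy .
\]

\begin{theorem}[Carles, Fermanian Kammerer and Lasser \cite{CFL}]
\label{theo:main}
Let $d_1,d_2\ge1$ and $\alpha,\beta\ge2$ be integers, and assume
{\rm(H1)--(H3)}. Let $\Phi_0=(u_0,v_0)\in\cH_x^\alpha\times\cH_y^\beta$, with
$\|u_0\|=\|v_0\|=1$.
\begin{itemize}
\item The system \eqref{eq:system} has exactly one solution
$\Phi=(u,v)\in C(\R_+;Y^0)\cap\bigcap_{T>0}X_T^{\alpha,\beta}$.
\item For all $t\ge0$, we have $\|u(t)\|=\|v(t)\|=1$ and
$E(\Phi(t))=E(\Phi_0)$.
\end{itemize}
\end{theorem}

The condition $c_0<1$ is used only to bound the $Y^1$ norm by the energy.
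The condition $\alpha,\beta\ge2$ is needed only for the convergence. In
that step, \cite[\S5]{CFL} uses the inequality $\|V_jf\|\lesssim\|f\|_2$,
which does not follow from (H1)--(H3); see Appendix~\ref{sec:sep}. We avoid
it by means of Lemma~\ref{lem:rel}.

\subsection{Hamiltonian form}
For $\Phi=(u,v)$, set
\[
 L\Phi=(H_xu,H_yv),\qquad F(\Phi)=(W_vu,W_uv),\qquad G=L+F .
\]
By (H1) and (H2), $|w|\lesssim V_1V_2$, so \eqref{eq:elem} gives
\begin{equation}\label{eq:form}
 \iint|w(x,y)f_1(x)f_2(x)g_1(y)g_2(y)|\,dx\,dy
 \lesssim\|f_1\|_1\|f_2\|_1\|g_1\|_1\|g_2\|_1 .
\end{equation}
Thus $G:Y^1\to Y^{-1}$ is Lipschitz on bounded sets, and $E$ is $C^1$ on
$Y^1$, with $E'(\Phi)\Psi=2\re\ip{G(\Phi)}{\Psi}$. Also, by (H2),
\begin{equation}\label{eq:coer}
 \bigl|E(\Phi)-\|\Phi\|_1^2\bigr|\le c_0\bigl(\|\Phi\|_1^2+C_0\bigr)
 \qquad\text{if }\|u\|\le1\text{ and }\|v\|\le1 .
\end{equation}
A function $\Phi\in C([0,T];Y^0)\cap X_T^{2,2}$ is continuous in $Y^1$, by
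\eqref{eq:elem}. It therefore solves \eqref{eq:system} in the sense of
distributions if and only if it is $C^1$ in $Y^{-1}$, with
$i\partial_t\Phi=G(\Phi)$ and $\Phi(0)=\Phi_0$.

\section{The projected system: existence and uniform bounds}
\label{sec:bounds}

For an integer $N\ge1$, let $P_N=\mathbf 1_{[1,N]}(L)$. This projection acts
on each component separately. It is a contraction on every $Y^k$, where it
tends strongly to the identity as $N\to\infty$. Its range may have infinite
dimension, but all the norms $\|\cdot\|_k$ are equivalent on it. We consider
\begin{equation}\label{eq:proj}
 i\partial_t\Phi_N=P_NG(\Phi_N),\qquad \Phi_N(0)=P_N\Phi_0 .
\end{equation}

\begin{lemma}\label{lem:unif}
Equation \eqref{eq:proj} has a unique solution
$\Phi_N=(u_N,v_N)\in C^1(\R_+;P_NY^0)$. The quantities $\|u_N\|$, $\|v_N\|$
and $E(\Phi_N)$ are constant in time, and there is $K$, independent of $N$,
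such that
\begin{equation}\label{eq:unif}
 \|u_N(t)\|_\alpha\le e^{Kt}\|u_0\|_\alpha,\qquad
 \|v_N(t)\|_\beta\le e^{Kt}\|v_0\|_\beta,\qquad t\ge0 .
\end{equation}
\end{lemma}

The last bound comes from a commutator estimate.

\begin{lemma}\label{lem:comm}
For $f\in\cH_x^{2\alpha+1}$ and $g\in\cH_y^1$, we have
$|\im\ip{H_x^\alpha f}{W_gf}|\lesssim\|g\|_1^2\|f\|_\alpha^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:form} and (D), we may assume $f,g\in C_0^\infty$. Fix $y$ and
write $w=w(\cdot,y)$. Then
\[
 2i\im\ip{H_x^\alpha f}{wf}=\ip{[w,H_x^\alpha]f}{f}
 =\sum_{p+q=\alpha-1}\ip{H_x^p[w,H_x]H_x^qf}{f}.
\]
The term of index $(p,q)$ is one of the two brackets in (H3), with
$k=|p-q|+1\le\alpha$ and $f_1=f_2=H_x^{\min(p,q)}f$. Since
$\|f_1\|_k=\|f\|_\alpha$, it is $\lesssim V_2(y)\|f\|_\alpha^2$ in modulus.
Integrate against $|g(y)|^2dy$ and use \eqref{eq:elem}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
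The vector field $P_NG$ is Lipschitz on bounded subsets of the Hilbert
space $P_NY^0$, so the Cauchy--Lipschitz theorem applies. The projection
leaves $H_x^ku_N$ unchanged, hence
\begin{equation}\label{eq:dk}
 \frac d{dt}\|u_N\|_k^2=2\im\ip{H_x^ku_N}{i\partial_tu_N}
 =2\im\ip{H_x^ku_N}{W_{v_N}u_N}.
\end{equation}
For $k=0$ the right side vanishes. So $\|u_N\|$ and $\|v_N\|$ are constant
and at most $1$, and the solution is global. Since
$P_N\partial_t\Phi_N=\partial_t\Phi_N$,
\[
 \frac d{dt}E(\Phi_N)=2\re\ip{P_NG(\Phi_N)}{\partial_t\Phi_N}
 =2\re\ip{i\partial_t\Phi_N}{\partial_t\Phi_N}=0 .
\]
Using \eqref{eq:coer} at times $t$ and $0$, we get
\[
 (1-c_0)\|\Phi_N(t)\|_1^2\le2\|\Phi_0\|_1^2+2C_0 .
\]
Now \eqref{eq:dk} with $k=\alpha$ and Lemma~\ref{lem:comm} give
$\frac d{dt}\|u_N\|_\alpha^2\le2K\|u_N\|_\alpha^2$, with $K$ independent of
$N$ and $t$. This proves \eqref{eq:unif}.
\end{proof}

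\section{Convergence in $L^2$}\label{sec:conv}

Set $P_\infty=\mathrm{Id}$, so that \eqref{eq:system} is \eqref{eq:proj} with
$N=\infty$. We write $\Phi_\infty$ for any solution of \eqref{eq:system} in
$C([0,T];Y^0)\cap X_T^{2,2}$.

\begin{lemma}\label{lem:conv}
Let $N<N'\le\infty$, and suppose that $\|\Phi_N\|_2\le R$ and
$\|\Phi_{N'}\|_2\le R$ on $[0,T]$. There is $C_{R,T}$, independent of $N$
and $N'$, such that
\[
 \sup_{0\le t\le T}\|\Phi_{N'}(t)-\Phi_N(t)\|^2\le\frac{C_{R,T}}N .
\]
\end{lemma}

We first bound the coupling as an operator with values in $L^2$.

\begin{lemma}\label{lem:rel}
For $f\in\cH_x^2$ and $g\in\cH_y^2$, we have
$\|w\,(f\otimes g)\|\lesssim\|f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
For functions of $(x,y)$, we use the scale $\cH^k$ of the Schr\"odinger
operator $S=H_x+H_y$ on $\R^{d_1+d_2}$. Let
$\psi,\theta\in C_0^\infty(\R^{d_1+d_2})$. Since $|w|\lesssim V_1+V_2$,
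\eqref{eq:elem} gives $|\ip{w\psi}{\theta}|\lesssim\|\psi\|_1\|\theta\|_1$,
that is,
\begin{equation}\label{eq:low}
 \|w\psi\|_{-1}\lesssim\|\psi\|_1 .
\end{equation}
By (D), the functions $H_xf_2$ with $f_2\in C_0^\infty$ are dense in
$L^2(\R^{d_1})$. So (H3) with $k=2$ implies
$\|[w(\cdot,y),H_x]f_1\|\lesssim V_2(y)\|H_xf_1\|$. We apply this to
$f_1=\psi(\cdot,y)$ and use the Cauchy--Schwarz inequality in $x$, then in
$y$:
\[
 |\ip{[w,H_x]\psi}{\theta}|\lesssim
 \|V_2^{1/2}H_x\psi\|\,\|V_2^{1/2}\theta\|\le\|\psi\|_3\|\theta\|_1 .
\]
The last step uses
$\|V_2^{1/2}H_x\psi\|^2\le\ip{H_x^2H_y\psi}{\psi}\le\ip{S^3\psi}{\psi}$,
which holds because $H_x$ and $H_y$ are positive and commute. The same
bound holds for $[w,H_y]$. Together with \eqref{eq:low}, this gives
\begin{equation}\label{eq:high}
 \|w\psi\|_1=\|Sw\psi\|_{-1}\le\|wS\psi\|_{-1}+\|[w,S]\psi\|_{-1}
 \lesssim\|\psi\|_3 .
\end{equation}
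From \eqref{eq:low}, \eqref{eq:high}, (D) and (I), we obtain
$\|w\psi\|\lesssim\|S\psi\|$. The choice $\psi=f\otimes g$ proves the lemma
for $f,g\in C_0^\infty$. The general case follows from (D) and Fatou's
lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $f\in\cH_x^2$ and $g,h\in\cH_y^2$. Since
$\bigl||g|^2-|h|^2\bigr|\le|g+h|\,|g-h|$, the Cauchy--Schwarz inequality in
$y$ and Lemma~\ref{lem:rel} give
\begin{equation}\label{eq:lip}
 \|(W_g-W_h)f\|\le\bigl\|w\,\bigl(f\otimes(g+h)\bigr)\bigr\|\,\|g-h\|
 \lesssim\|f\|_2\|g+h\|_2\|g-h\| .
\end{equation}
Taking $h=0$ shows that $\|F(\Phi_N)\|\lesssim R^3$.

Let $\delta=\Phi_{N'}-\Phi_N$. It is continuous in $Y^1$ and $C^1$ in
$Y^{-1}$, so $\|\delta\|^2$ is $C^1$. As $P_{N'}\delta=\delta$ and
$\ip{\delta}{L\delta}$ is real,
\[
 \frac12\frac d{dt}\|\delta\|^2
 =\im\ip{\delta}{F(\Phi_{N'})-F(\Phi_N)}+\im\ip{(1-P_N)\delta}{F(\Phi_N)} .
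\]
The first component of $F(\Phi_{N'})-F(\Phi_N)$ is
\[
 W_{v_{N'}}(u_{N'}-u_N)+(W_{v_{N'}}-W_{v_N})u_N .
\]
The first summand does not contribute to the imaginary part, because
$W_{v_{N'}}$ is real. The second has norm $\lesssim R^2\|\delta\|$, by
\eqref{eq:lip}. Moreover, $(1-P_N)\delta=(1-P_N)\Phi_{N'}$ has norm at most
$R/N$, and it equals $\delta$ at $t=0$. Therefore
\[
 \frac d{dt}\|\delta\|^2\lesssim R^2\|\delta\|^2+\frac{R^4}N,\qquad
 \|\delta(0)\|\le\frac RN,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Passing to the limit: proof of Theorem~\ref{theo:main}}
\label{sec:limit}

\subsection{Existence}
Let $T>0$ be arbitrary. By \eqref{eq:unif}, the sequence $(\Phi_N)$ is
bounded in $X_T^{2,2}$. By Lemma~\ref{lem:conv} and \eqref{eq:elem}, it is a
Cauchy sequence in $C([0,T];Y^1)$. Its limit $\Phi$ is thus defined on all
of $\R_+$. It satisfies \eqref{eq:unif}, by lower semicontinuity of the
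norms, so it belongs to every $X_T^{\alpha,\beta}$. On $[0,T]$, the sequence
$P_NG(\Phi_N)$ converges to $G(\Phi)$ in $Y^{-1}$, pointwise and boundedly.
Letting $N\to\infty$ in the integral form of \eqref{eq:proj}, we get
\[
 \Phi(t)=\Phi_0-i\int_0^tG(\Phi(s))\,ds ,
\]
so $\Phi$ solves \eqref{eq:system}.

\subsection{Uniqueness}
By Lemma~\ref{lem:conv} with $N'=\infty$, every solution in
$C([0,T];Y^0)\cap X_T^{2,2}$ is the limit of the sequence $(\Phi_N)$. Hence
it coincides with $\Phi$.

\subsection{Conservations}
The functionals $\|u\|$, $\|v\|$ and $E$ are continuous on $Y^1$ and
constant along each $\Phi_N$. Since $\Phi_N(t)\to\Phi(t)$ in $Y^1$ for every
$t\ge0$, they are constant along $\Phi$. \qed

\appendix

\section{The potential need not be bounded by the Hamiltonian}
\label{sec:sep}

Lemma~\ref{lem:rel} would follow at once from (H2) if $\|Vf\|\le C\|Af\|$
held for every $A=-\frac12\Delta+V$ with $V$ smooth and $V\ge1$. This is the
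separation property of Everitt and Giertz (see \cite{BH}), which is known
to require extra conditions on $V$. We include an example.

Let $d=1$, let $0\le\eta\in C_0^\infty((0,1))$ with $\int\eta=1$, and set
\[
 V(x)=1+\sum_{n\ge1}n\,\eta\bigl(n(x-n)\bigr).
\]
Let $g_n$ solve $g_n''=2Vg_n$, with $g_n(n)=1$ and $g_n'(n)=0$. Then
$g_n\ge1$ by convexity. Since $\int_{n-2}^{n+2}V\le8$, Gronwall's lemma
bounds $g_n$ and $g_n'$ on $[n-2,n+2]$, uniformly in $n$. Choose
$\zeta\in C_0^\infty((-2,2))$ equal to $1$ on $[0,1]$, and put
$f_n=\zeta(\cdot-n)g_n$. Then
\[
 Af_n=-\zeta'(\cdot-n)g_n'-\tfrac12\zeta''(\cdot-n)g_n
\]
is bounded in $L^2$, whereas $\|Vf_n\|^2\ge n\|\eta\|^2$. Yet (H1)--(H3)
hold for $V_1=V_2=V$ and $w=0$.

\end{document}
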